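\documentclass{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\cI}{\mathscr I}
\newcommand{\cL}{\mathscr L}
\newcommand{\cN}{\mathscr N}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bJ}{\mathbf J}
\newcommand{\B}{\mathbf B}
\newcommand{\oB}{\mathbf U}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
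\newcommand{\md}{\operatorname{md}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\defl}{\mathrel{\mathop:}=}
\newcommand{\curr}[1]{[\![{#1}]\!]}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\id}{{\rm id}}
\newcommand{\ms}{{\rm m}\ast}

\title[Lipschitz-volume rigidity and sharp stability]{Lipschitz-volume rigidity among integral currents: characterization and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the integer rectifiable currents onto which every volume preserving 1-Lipschitz map is an isometry. For Ahlfors regular, linearly locally contractible manifolds and the Hausdorff measure, these are exactly the essential length spaces. For closed Riemannian $m$-manifolds we show that a volume excess $\epsilon$ forces an intrinsic flat distance of order at most $\epsilon^{2/(m+1)}$. This exponent is optimal for every such manifold.
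\end{abstract}

\maketitle

\section{Introduction}

When is a volume preserving $1$-Lipschitz map an isometry? Between closed, connected Riemannian manifolds it always is, see \cite{BI}. If the domain is merely an integral current in the sense of Ambrosio and Kirchheim \cite{AK}, positive answers for convex Euclidean targets are due to Basso, Creutz and Soultanis \cite{BCS} and to Del Nin and Perales \cite{DNP}. Z\"ust \cite[Theorem~1.2]{Z} extended them to compact, oriented, infinitesimally Euclidean Lipschitz manifolds whose interior is an essential length space, for all Euclidean rigid Finsler volumes. Here we determine which targets are rigid, and how far the domain can be from a Riemannian target when the volume is only almost preserved.

Let $m\geq1$ and let $\mu$ be an $m$-dimensional Finsler volume. A \textbf{target} $(S,\Omega)$ consists of an integer rectifiable current $S\in\cI_m(Y)$ with $\spt(S)=Y$ and an open set $\Omega\subset Y$ of full $\|S\|$-measure over which $S$ has no boundary. The model case is $(\curr M,M\setminus\partial M)$. A \textbf{competitor} is a current $T\in\cI_m(X)$ with $\spt(T)=X$ together with a $1$-Lipschitz map $f:X\to Y$ such that
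\begin{enumerate}[$\qquad$(a)]
\item $f_\#T=S$,
\item $T$ has no boundary over $\Omega$,
\item $\bM^\mu(T)\leq\bM^\mu(S)$.
\end{enumerate}
For an integral current $T$, (b) means that $f(\spt(\partial T))\cap\Omega=\emptyset$. We call the target \textbf{$\mu$-rigid} if for every competitor $f$ is an isometry onto $Y$, so that $T=(f^{-1})_\#S$. Our first result holds for every target and every volume.

\begin{thm}
\label{thm:general}
A target $(S,\Omega)$ is $\mu$-rigid if and only if every $\mu$-short Sobolev function on $S$ is $1$-Lipschitz.
\end{thm}

For a large class of manifolds this criterion becomes a condition on curves.

\begin{thm}
\label{thm:manifold}
Let $(S,\Omega)$ be a target of multiplicity one with compact support. Suppose that $\Omega$ is a topological $m$-manifold which is, locally, Ahlfors $m$-regular and linearly locally contractible. Then:
\begin{enumerate}[$\qquad$(1)]
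\item $(S,\Omega)$ is $\mu$-rigid if and only if every bounded, locally Lipschitz, $\mu$-short function on $\Omega$ is $1$-Lipschitz.
\item If $(S,\Omega)$ is $\mu$-rigid, then $(\Omega,d,\|S\|)$ is an essential length space.
\item The converse of {\rm(2)} holds if almost all tangent norms of $S$ are $\mu$-maximal. For the Busemann-Hausdorff volume this is always the case.
\end{enumerate}
\end{thm}

Statement (3) contains \cite[Theorem~1.2]{Z}, but it requires neither Lipschitz charts nor Euclidean tangent spaces. It applies to the fundamental class, constructed in \cite[Theorem~1.1]{BMW}, of any Ahlfors $m$-regular, linearly locally contractible metric on a closed, oriented, smooth $m$-manifold. Such spaces need not be Lipschitz manifolds \cite{La}. Together with Lemma~\ref{lem:boundary} it also shows that in \cite[Theorem~1.2]{Z} the essential length property may be imposed on $M$ instead of its interior, which was left open in \cite[Section~4]{Z}.

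Our third result is a quantitative form of rigidity, in terms of the intrinsic flat distance $d_\cF$ of \cite{SW}.

\begin{thm}
\label{thm:stability}
Let $M$ be a closed, connected, oriented, smooth Riemannian manifold of dimension $m\geq2$. Let $\mu$ be Euclidean stable, for instance the Gromov-mass-star or the Busemann-Hausdorff volume. Suppose that $T\in\bI_m(X)$ is a cycle and $f:\spt(T)\to M$ is $1$-Lipschitz with $f_\#T=\curr M$. If $\bM^\mu(T)\leq\Vol(M)+\epsilon$ with $0<\epsilon\leq1$, then
\[
d_\cF(T,\curr M)\leq C\epsilon^{\frac2{m+1}} \ .
\]
The constant $C$ depends only on $m$, $\mu$, an upper bound for the diameter of $M$ and lower bounds for its volume and sectional curvature. For every $M$ the exponent is optimal, even if $T$ is required to be a Riemannian manifold.
\end{thm}

Since \cite{Z}, rigidity has been proved for maps from metric manifolds onto Riemannian manifolds \cite{MN,BMW,Ma} and for maps between non-collapsed RCD spaces \cite{C+,LPQ}. The closest result to Theorem~\ref{thm:manifold}(3) is \cite[Theorem~1.1]{LPQ}. It treats rectifiable spaces with the Hausdorff measure, but assumes that $f$ is open and locally bi-Lipschitz. The link between volume rigidity and Sobolev-to-Lipschitz properties appears in \cite{CS}, and the length distortion of almost every curve is studied in \cite{CS,MN,MR}. For Riemannian domains of bounded diameter, the convergence $d_\cF\to0$ in Theorem~\ref{thm:stability} is the ``volume above distance below'' theorem of Allen, Perales and Sormani \cite{APS}. We know of no earlier rate in terms of the volume excess alone.

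The terminology is fixed in Section~\ref{sec:prelim}. In brief, a function on $S$ has one value for each sheet of $S$. It is Sobolev if the boundaries of the weighted currents $S\res h(u)$ obey a chain rule inequality. It is $\mu$-short if its graph has no more volume than $S$. A norm is $\mu$-maximal if it cannot be enlarged without increasing its volume.

The proofs run as follows. Lipschitz functions on a competitor give $\mu$-short Sobolev functions on $S$. Conversely, the boundary rectifiability theorem shows that the graph of such a function is a competitor. The main step for Theorem~\ref{thm:manifold} is a Poincar\'e type inequality in which $\|\partial(S\res u)\|$ takes the place of the gradient. There are no charts to work in, so we follow an idea of Semmes \cite{Se} and use controlled maps to spheres. For Theorem~\ref{thm:stability} we integrate over the geodesic flow, as is customary in comparisons of lengths and volumes (see e.g.\ \cite{CD}), and then average over tubes of relative width $\alpha$ around geodesics. The resulting error is $\alpha^2+\alpha^{1-m}\epsilon$, which explains the exponent.

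Section~\ref{sec:examples} contains the proof of optimality. It also shows that Theorem~\ref{thm:manifold} fails for general topological manifolds.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Metric currents}
We use the theory of \cite{AK} in complete, separable metric spaces. Products carry the maximum metric unless stated otherwise. Closed and open balls are written $\B(x,r)$ and $\oB(x,r)$, and $\lip u$ is the pointwise Lipschitz constant of $u$. The integer rectifiable currents $\cI_m(X)$ have finite mass, and the integral currents $\bI_m(X)$ also have finite boundary mass. The letters $c$ and $C$ denote positive constants that may change from line to line.

Let $\Omega\subset Y$ be open and let $f:X\to Y$ be Lipschitz (the identity if $X=Y$). For an $m$-current $R$ of finite mass and a finite measure $\nu$ on $X$, we say that $\|\partial R\|\leq\nu$ \textbf{over $\Omega$} if
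\[
|\partial R(\phi,\pi_1,\dots,\pi_{m-1})|\leq\prod_i\Lip(\pi_i)\int|\phi|\,d\nu
\]
for all Lipschitz $\pi_i$ and all bounded Lipschitz $\phi$ such that $f(\{\phi\neq0\})$ has positive distance from $Y\setminus\Omega$. If this holds with $\nu=0$, then $R$ has \textbf{no boundary over $\Omega$}. In that case the product rule gives, for such $\phi$ and bounded Lipschitz $g$,
\begin{equation}
\label{eq:product}
\partial(R\res g)(\phi,\pi)=-R(\phi,g,\pi) \ .
\end{equation}

For integral currents $T$ and $T'$, the distance $d_\cF(T,T')$ is the infimum of $\bM(A)+\bM(B)$ over all isometric embeddings $\iota,\iota'$ of their supports into a complete space $Z$ and all $A\in\bI_m(Z)$, $B\in\bI_{m+1}(Z)$ with $\iota_\#T-\iota'_\#T'=A+\partial B$.

\subsection{Finsler volumes}
A Finsler volume $\mu$ is described by its Jacobian, which assigns a number $\bJ^\mu(s)>0$ to each norm $s$ on $\R^m$. It is monotone in $s$, equals $1$ for the Euclidean norm $|\cdot|$, and satisfies $\bJ^\mu(s\circ A)=|\det A|\,\bJ^\mu(s)$. For degenerate seminorms it is $0$. By John's theorem, any two Jacobians differ by a factor of at most $m^{m/2}$. Let $\|\xi\|_s$ be the dual norm of a covector $\xi$, and let $dv$ be the uniform probability measure on the unit sphere. The Gromov-mass-star and the Busemann-Hausdorff volume are given by
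\[
\bJ^{\ms}(s)=\max_{\|\xi_i\|_s\leq1}|\det(\xi_1,\dots,\xi_m)| \ ,\qquad
\bJ^{\rm bh}(s)=\biggl(\int_{\Sph^{m-1}}s(v)^{-m}\,dv\biggr)^{-1} .
\]

\begin{defi}
A norm $s$ is \textbf{$\mu$-maximal} if $\bJ^\mu(s')>\bJ^\mu(s)$ for every norm $s'\geq s$ other than $s$. A covector $\xi$ is \textbf{$\mu$-short} for $s$ if $\bJ^\mu(s_\xi)=\bJ^\mu(s)$, where $s_\xi(v)\defl\max(s(v),|\xi(v)|)$. The volume $\mu$ is \textbf{Euclidean stable} if there is $c>0$ such that
\[
\bJ^\mu(s)-1\geq c\int_{\Sph^{m-1}}(s(v)-1)\,dv\qquad\text{for all norms }s\geq|\cdot| \ .
\]
\end{defi}

Thus $\mu$ is Euclidean rigid in the sense of \cite{Z} precisely if $|\cdot|$ is $\mu$-maximal. Every norm is maximal for the Busemann-Hausdorff volume, because a smaller unit ball has smaller Lebesgue measure.

If $\|\xi\|_s\leq1$, then $\xi$ is $\mu$-short, and the converse holds if $s$ is $\mu$-maximal. In general, $\mu$-short covectors satisfy
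\begin{equation}
\label{eq:shortbound}
\|\xi\|_s\leq m^{m+1} \ .
\end{equation}
Indeed, write $\xi=\sum a_i\xi_i$ in a basis realizing $\bJ^{\ms}(s)$. Replacing $\xi_i$ by $\xi$ gives $|a_i|\bJ^{\ms}(s)\leq\bJ^{\ms}(s_\xi)\leq m^m\bJ^{\ms}(s)$.

\begin{lem}
The Gromov-mass-star and the Busemann-Hausdorff volume are Euclidean stable.
\end{lem}

\begin{proof}
Let $s\geq|\cdot|$ and $a\defl\max_{|v|=1}s(v)$. There is a covector $\xi_1$ of Euclidean length at least $a$ with $\|\xi_1\|_s\leq1$. Completing it by an orthonormal basis of its orthogonal complement shows that $\bJ^{\ms}(s)\geq a$, which proves the first claim. It follows that $J\defl\bJ^{\rm bh}(s)\geq m^{-m/2}a$, and
\[
J-1=J\int(1-s^{-m})\,dv\geq\frac Ja\int(s-1)\,dv\geq m^{-m/2}\int(s-1)\,dv \ .\qedhere
\]
\end{proof}

\subsection{Finsler mass and Sobolev functions}
\label{sec:mass}
A \textbf{sheet} is a bi-Lipschitz map $\varphi:K\to Y$ on a compact set $K\subset\R^m$. Its metric derivative $\md\varphi$ is a norm almost everywhere \cite{K}. By \cite[Theorem~4.5]{AK}, every $S\in\cI_m(Y)$ has a \textbf{decomposition}
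\[
S=\sum_j\varphi_{j\#}\curr{K_j}
\]
into countably many sheets which induce the same orientation almost everywhere on their overlaps. The $\md\varphi_j$ are the \textbf{tangent norms} of $S$, and $S$ has multiplicity one if all overlaps are null sets. We set
\[
\|S\|^\mu\defl\sum_j\varphi_{j\#}\bigl(\bJ^\mu(\md\varphi_j)\,\cL^m\res K_j\bigr) \ ,\qquad\bM^\mu(S)\defl\|S\|^\mu(Y) \ .
\]
Then $\|S\|^{\ms}=\|S\|$ by \cite[Theorem~9.5]{AK}. For an arbitrary sum of sheets $\bM^\mu$ is subadditive, with equality exactly if the sum is a decomposition.

If $f$ is Lipschitz, then by \cite[Lemma~4, Theorem~7]{K} any decomposition can be subdivided so that each $f\circ\varphi_j$ is either bi-Lipschitz or \textbf{degenerate}. The latter means that its Jacobian vanishes almost everywhere and its image is $\cH^m$-null.

\begin{defi}
Let $(S,\Omega)$ be a target. A \textbf{function $u$ on $S$} is a decomposition $(\varphi_j,K_j)$ of $S$ together with uniformly bounded Borel functions $u_j:K_j\to\R$. For continuous $h:\R\to\R$ put $S\res h(u)\defl\sum_j\varphi_{j\#}\curr{h\circ u_j}$. We say that $u$ is
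\begin{itemize}
\item \textbf{Sobolev} if there is a constant $C$ such that, for all $h\in C^1(\R)$,
\begin{equation}
\label{eq:sobolev}
\|\partial(S\res h(u))\|\leq C\,\bigl\|S\res|h'(u)|\bigr\|\quad\text{over }\Omega \ ,
\end{equation}
\item \textbf{$\mu$-short} if, almost everywhere on each $K_j$, the approximate differential $du_j$ exists and is $\mu$-short for $\md\varphi_j$,
\item \textbf{$1$-Lipschitz} if there is a $1$-Lipschitz function $w:Y\to\R$ with $u_j=w\circ\varphi_j$ almost everywhere for all $j$.
\end{itemize}
\end{defi}

Requiring \eqref{eq:sobolev} for all $h$ is in the spirit of the renormalized solutions of \cite{DL}. If $S$ has multiplicity one, then functions on $S$ are just elements of $L^\infty(\|S\|)$. For a locally Lipschitz function $u$ on $\Omega$, let $\|du\|$ be the dual norm of $d(u\circ\varphi_j)$ with respect to $\md\varphi_j$, viewed as a function on $\Omega$. Then $\|du\|\leq\lip u$ almost everywhere. If $u$ is bounded and Lipschitz on $Y$, then \eqref{eq:product} and the formula for $\bJ^{\ms}$ give
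\begin{equation}
\label{eq:lipboundary}
\|\partial(S\res u)\|\leq\|du\|\,\|S\|\quad\text{over }\Omega \ .
\end{equation}

\subsection{Essential length spaces}
In a metric measure space, a Lipschitz curve $\gamma$ \textbf{avoids} a set $N$ if $\cL^1(\gamma^{-1}(N))=0$. Let $d_N(x,y)$ be the infimal length of such curves from $x$ to $y$. As in \cite{Z}, the space is an \textbf{essential length space} if $d_N=d$ for every null set $N$.

\begin{lem}
\label{lem:boundary}
A compact Lipschitz manifold $(M,d,\cH^m)$ is an essential length space if and only if $(M\setminus\partial M,d,\cH^m)$ is.
\end{lem}

\begin{proof}
Let $N\supset\partial M$ be a null set. Cover $M$ by finitely many bi-Lipschitz charts onto balls or half-balls. In a chart, join two nearby points $x,y$ by two segments that meet at a generic interior point within distance $|x-y|$ of $x$. By Fubini's theorem, this gives a curve of length at most $Cd(x,y)$ which avoids $N$ and meets $\partial M$ at most in its endpoints. This proves the ``if'' part.

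Conversely, let $\gamma:[0,1]\to M$ join two interior points and avoid $N$. The compact null set $\gamma^{-1}(\partial M)$ is covered by finitely many disjoint open intervals in $(0,1)$ of total length at most $\delta$. On each of them replace $\gamma$ by a curve as above. The new curve lies in $M\setminus\partial M$, avoids $N$, and has length at most $L(\gamma)+C\Lip(\gamma)\delta$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Arbitrary targets}
Let $u$ be a $\mu$-short function on $S$. By \cite[3.1.8]{F} we may subdivide the sheets so that each $u_j$ is Lipschitz. The \textbf{graph} of $u$ is
\[
G\defl\sum_j(u_j,\varphi_j)_\#\curr{K_j} \ .
\]
Since $\md(u_j,\varphi_j)=\max(|du_j|,\md\varphi_j)$, we have $G\in\cI_m(\R\times Y)$ and $\bM^\mu(G)\leq\bM^\mu(S)$. The projection to $Y$ is $1$-Lipschitz and maps $G$ to $S$.

\begin{prop}
\label{prop:graph}
The graph of a $\mu$-short Sobolev function has no boundary over $\Omega$.
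\end{prop}

\begin{proof}
There is a Lipschitz map $\pi:Y\to\R^m$ such that all $D(\pi\circ\varphi_j)$ are invertible almost everywhere. To see this, extend each $\varphi_j^{-1}$ to a bounded Lipschitz map $\pi^j$ on $Y$. Let $\pi\defl\sum t_j\pi^j$, where the $t_j$ are independent and uniformly distributed in $[0,c_j]$, and $\sum c_j(\Lip(\pi^j)+\sup|\pi^j|)<\infty$. At almost every point of $K_j$, $\det D(\pi\circ\varphi_j)$ is a monic polynomial in $t_j$. By Fubini's theorem, almost every choice of $(t_j)$ works.

Let $\varrho\defl\min(1,\dist(\cdot,Y\setminus\Omega))$. Consider any Lipschitz map $F:Y\to\R^n$ whose first $m$ coordinates are $\pi$ and whose last coordinate is $\varrho$. Put $\psi_j\defl F\circ\varphi_j$ and choose $L$ with $|u_j|\leq L-1$ for all $j$. In $\R\times\R^n$, with coordinates $(t,z)$, define
\begin{align*}
P&\defl\sum_j(\id\times\psi_j)_\#\curr{\{(t,x):x\in K_j,\ -L<t<u_j(x)\}} \ ,\\
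\lambda&\defl\sum_j(u_j,\psi_j)_\#\bigl(\bJ^{\ms}(\md\varphi_j)\,\cL^m\res K_j\bigr) \ ,
\end{align*}
and $G_F\defl(\id\times F)_\#G$. Then $P$ and $G_F$ are classical integer rectifiable currents of finite mass, and $\|G_F\|\leq C\lambda$. We claim that $\partial P=G_F$ in $O\defl\{t>-L,\ z_n>0\}$.

Write a test form on $O$ as $\alpha_t+dt\wedge\beta_t$, where $\alpha_t$ and $\beta_t$ do not contain $dt$. Integration in $t$ gives
\begin{equation}
\label{eq:horizontal}
\partial P(\alpha_t)=P(dt\wedge\partial_t\alpha_t)=\sum_j\int_{K_j}(\psi_j^*\alpha_t)\big|_{t=u_j(x)}=G_F(\alpha_t) \ .
\end{equation}
If $\beta_t=b(t)\beta$ and $h(s)\defl\int_{-L}^sb$, then $\partial P(dt\wedge\beta_t)=-F_\#(S\res h(u))(d\beta)$. So \eqref{eq:sobolev} implies
\[
|\partial P(dt\wedge\beta_t)|\leq C\int|\beta_t(z)|\,d\lambda(t,z) \ .
\]
This extends to arbitrary $\beta_t$. Indeed, for finer and finer smooth partitions of unity $(b_k)$ on $\R$ and $t_k\in\spt(b_k)$, the forms $\sum_kb_k(t)\beta_{t_k}$ converge uniformly to $\beta_t$ together with their $z$-derivatives.

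Hence $V\defl\partial P-G_F$ satisfies $\|V\|\leq C\lambda$ in $O$. By the boundary rectifiability theorem \cite[Theorem~30.3]{Si}, $V$ is integer rectifiable in $O$. By \eqref{eq:horizontal}, the projection $(t,z)\mapsto z$ has rank less than $m$ on almost every tangent plane of $V$. The area formula then shows that $V$ is concentrated on $\R\times E$ for a Borel set $E$ with $\cH^m(E)=0$. But $\lambda(\R\times E)=0$, because each $\psi_j$ has rank $m$ almost everywhere. So $V=0$, as claimed.

It follows that $G_F$ has no boundary in $\{z_n>0\}$. Since its mass is finite, cutting off and mollifying shows that $\partial G_F(g_0,\dots,g_{m-1})=0$ for all Lipschitz $g_i$ such that $g_0$ is bounded and supported in some set $\{z_n\geq c\}$.

Let $(p_k)$ be dense in $\R\times Y$. Any Lipschitz function $g$ on $\R\times Y$ is the pointwise limit of the uniformly Lipschitz functions $\min_{k\leq l}(g(p_k)+\Lip(g)d(\cdot,p_k))$. Each of them is a Lipschitz function of $(t,F(y))$ once finitely many distance functions are included among the coordinates of $F$. Given an admissible test tuple $(\phi,\pi_1,\dots,\pi_{m-1})$, we approximate all entries in this way. We truncate the approximations of $\phi$ and multiply them by a fixed cutoff function of $\varrho$ that equals $1$ on $\{\phi\neq0\}$ and vanishes for small $\varrho$. The continuity axiom for $G$ then yields $\partial G(\phi,\pi_1,\dots,\pi_{m-1})=0$.
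\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose the target is $\mu$-rigid and $u$ is a $\mu$-short Sobolev function. By Proposition~\ref{prop:graph} its graph $G$ is a competitor, so the projection $\spt(G)\to Y$ is an isometry. The first component $w$ of its inverse is $1$-Lipschitz, and $u_j=w\circ\varphi_j$ almost everywhere.

For the converse let $(T,f)$ be a competitor. Choose a decomposition $(\tau_j,K_j)$ of $T$ such that each $\varphi_j\defl f\circ\tau_j$ is bi-Lipschitz or degenerate. Then
\[
\bM^\mu(S)\leq\sum_j\int_{K_j}\bJ^\mu(\md\varphi_j)\leq\sum_j\int_{K_j}\bJ^\mu(\md\tau_j)=\bM^\mu(T)\leq\bM^\mu(S) \ .
\]
So $\bJ^\mu(\md\varphi_j)=\bJ^\mu(\md\tau_j)$ almost everywhere. The degenerate pieces are therefore null, and the others form a decomposition of $S$.

Let $g:X\to\R$ be bounded and $1$-Lipschitz, and put $u_j\defl g\circ\tau_j$. This function on $S$ is $\mu$-short, because $\md\varphi_j\leq\max(|du_j|,\md\varphi_j)\leq\md\tau_j$. Moreover $S\res h(u)=f_\#(T\res h(g))$. By \eqref{eq:product} and the chain rule,
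\[
\|\partial(S\res h(u))\|\leq f_\#\bigl(|h'(g)|\,\|T\|\bigr)\leq m^m\bigl\|S\res|h'(u)|\bigr\|\quad\text{over }\Omega \ ,
\]
so $u$ is Sobolev. By assumption there is a $1$-Lipschitz $w$ with $g=w\circ f$ almost everywhere, and hence everywhere on $X=\spt(T)$. Taking $g=\min(d(x,\cdot),R)$ with $R$ large gives $d(x,x')\leq d(f(x),f(x'))$. Thus $f$ preserves distances. Its image is closed and carries $S$, so it is onto.
\end{proof}

\subsection{Manifolds}
In this subsection $(S,\Omega)$ is as in Theorem~\ref{thm:manifold}. The hypothesis on $\Omega$ means that for each compact subset of $\Omega$ there is $\Lambda\geq1$ such that, for all $y$ in this set and $0<r<1/\Lambda$,
\[
\Lambda^{-1}r^m\leq\cH^m(\B(y,r))\leq\Lambda r^m\quad\text{and}\quad\oB(y,r)\text{ is contractible in }\oB(y,\Lambda r) \ .
\]
Multiplicity one implies $\|S\|\leq C\cH^m$.

Fix $y_0\in\Omega$ and an oriented open neighbourhood $W\subset\Omega$ homeomorphic to $\R^m$. In the next three statements all points are close enough to $y_0$, and all radii small enough, that the constructions stay in a fixed compact subset of $W$. The constants may depend on this set.

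Fix a base point $*\in\Sph^m$. A map $\psi:Y\to\Sph^m$ is \textbf{supported} in a set if it equals $*$ outside of it. Continuous maps with compact support in $W$ have a degree. By Hopf's theorem, two maps of equal degree with compact support in a connected open subset of $W$ are homotopic with compact support in that subset. An \textbf{$L$-bump at $(y,r)$} is an $(L/r)$-Lipschitz map $Y\to\Sph^m$ supported in $\B(y,Lr)$. A \textbf{chain} is a finite sequence of maps into $\Sph^m$ in which neighbours have uniform distance at most $1/2$.

\begin{lem}
\label{lem:bumps}
\leavevmode
\begin{enumerate}[$\qquad$(1)]
\item There is $L\geq1$ such that at every $(y,r)$ there is an $L$-bump of non-zero degree.
\item For every $L\geq1$ there is $L'$ such that any two $L$-bumps at $(y,r)$ of equal degree are joined by a chain of $L'$-bumps at $(y,r)$ with at most $L'$ members.
\end{enumerate}
\end{lem}

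Maps as in (1) go back to \cite{Se}. We prove both parts by the same construction.

\begin{proof}
Rescale so that $r=1$. Given $R\geq1$ and $0<\delta<1$, choose a maximal $\delta$-separated set $\{z_i\}$ in $Z\defl\B(y,R)$. Let $\cN$ be the nerve of the balls $\oB(z_i,2\delta)$, and let $\cN_s$ be the subcomplex spanned by the vertices with $d(y,z_i)\geq s$. By Ahlfors regularity, $\dim\cN$ is bounded independently of $R$ and $\delta$, and the number of vertices is bounded in terms of $R$ and $\delta$. So for fixed $R$ and $\delta$, only finitely many pairs $(\cN,\cN_s)$ occur up to isomorphism.

Normalizing the functions $(2\delta-d(\cdot,z_i))_+$ gives a map $p$ from the union of the balls to $\cN$. Its Lipschitz constant on $Z$ is bounded in terms of $R$ and $\delta$. Extending over one skeleton after the other by local contractibility, we obtain a continuous map $q:\cN\to W$ that sends each simplex with vertex $i$ into $\B(z_i,C_1\delta)$. Likewise, $q\circ p|_Z$ is homotopic to the inclusion by a homotopy that moves points by at most $C_1\delta$. For this we apply the same procedure to $Z'\times[0,1]$, where $Z'\supset Z$ is a finely triangulated compact polyhedron of $W\cong\R^m$ in the domain of $p$. The constant $C_1\geq2$ does not depend on $R$ or $\delta$.

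(1) Take $R=1$ and $C_1\delta=1/8$. For a map $a:(\cN,\cN_{1/2})\to(\Sph^m,*)$, the composition $a\circ p$ extends by $*$ to a map supported in $\B(y,3/4)$. Its degree is a linear function of the class $a^*[\Sph^m]\in H^m(\cN,\cN_{1/2};\Q)$. This linear function is not zero on all such classes. Indeed, if $\psi_0$ is continuous, has degree one and is supported in $\B(y,1/4)$, then the homotopy above shows that $a=\psi_0\circ q$ gives degree one.

For each isomorphism type of pairs, fix finitely many Lipschitz maps $a$ whose classes span the same subspace as all the classes $a^*[\Sph^m]$. For one of them, $a\circ p$ has non-zero degree, and it is an $L$-bump with uniform $L$.

(2) Let $\psi,\psi'$ be the two bumps. The ball $\B(y,L)$ lies in a single component of $\oB(y,2\Lambda L)$, so $\psi$ and $\psi'$ are homotopic with support in $\oB(y,2\Lambda L)$. Take $s=2\Lambda L+1$, $R=s+1$ and $LC_1\delta=1/100$. Then $\psi\circ q$ and $\psi'\circ q$ are homotopic as maps $(\cN,\cN_s)\to(\Sph^m,*)$.

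Let $a:(\cN,\cN_s)\to(\Sph^m,*)$ be the radial projection of the piecewise affine map with vertex values $\psi(z_i)$, and define $a'$ in the same way from $\psi'$. Then $|a-\psi\circ q|\leq1/10$, and $|a\circ p-\psi|\leq1/10$ on $Z$. The same holds for $a'$. In particular $a$ and $a'$ are homotopic as maps of pairs.

The Lipschitz constants of $a$ and $a'$ are bounded in terms of $\cN$. The maps of pairs obeying this bound form a compact set, in which we fix a finite $\frac12$-net. For any two homotopic members of the net we fix a chain of Lipschitz maps of pairs joining them. Thus $a$ and $a'$ are joined by a chain whose length and Lipschitz constants depend only on the isomorphism type of $(\cN,\cN_s)$. Compose it with $p$, extend by $*$, and add $\psi$ and $\psi'$ at the ends.
\end{proof}

Call $y$ a \textbf{Lebesgue point} of a bounded Borel function $u$ if $\int_{\B(y,r)}|u-u(y)|\,d\|S\|=o(r^m)$. Almost every point of $\Omega$ is one, and so is every point of continuity.

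\begin{prop}
\label{prop:poincare}
Let $u$ be a bounded Borel function with $\|\partial(S\res u)\|\leq\nu$ over $\Omega$. Let $y\neq y'$ be Lebesgue points near $y_0$ and put $r_k\defl2^{-k}d(y,y')$. Then
\[
|u(y)-u(y')|\leq C\sum_{k\geq0}r_k^{1-m}\bigl(\nu(\B(y,Cr_k))+\nu(\B(y',Cr_k))\bigr) \ .
\]
\end{prop}

\begin{proof}
Let $\omega$ be a smooth $m$-form on $\Sph^m$ with integral $1$ that vanishes near $*$. For Lipschitz maps $\psi$ with compact support in $W$ put
\[
\langle u,\psi\rangle\defl\psi_\#(S\res u)(\omega) \ .
\]
On $\{(a,b)\in\Sph^m\times\Sph^m:|a-b|<1\}$ the two projections are homotopic along short geodesics. So the two pullbacks of $\omega$ differ by $d\eta$, where $\eta$ is smooth and vanishes near $(*,*)$. If $\psi$ and $\psi'$ are $\ell$-Lipschitz, are supported in a compact set $K\subset W$, and satisfy $|\psi-\psi'|\leq1/2$, it follows that
\begin{equation}
\label{eq:step}
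|\langle u,\psi\rangle-\langle u,\psi'\rangle|=|(\psi,\psi')_\#(S\res u)(d\eta)|\leq C\ell^{m-1}\nu(K) \ .
\end{equation}

We claim that there is $\theta\neq0$ such that $\langle1,\psi\rangle=\theta\deg\psi$ for all $\psi$. By the constancy theorem, $\psi_\#S=\langle1,\psi\rangle\curr{\Sph^m}$. Homotopies can be approximated by chains of Lipschitz maps. So Hopf's theorem and \eqref{eq:step}, with $u=1$ and $\nu=0$, show that $\langle1,\psi\rangle$ depends only on $\deg\psi$. Composing a map of degree one with smooth self-maps of $(\Sph^m,*)$ shows that the dependence is linear.

Suppose that $\theta=0$. Since $S\res W\neq0$, there is a Lipschitz map $F=(F_0,\dots,F_m):Y\to\R^{m+1}$ that vanishes outside a compact subset of $W$ and satisfies $S(F_0,\dots,F_m)\neq0$. The current $F_\#S$ is a cycle, and $F(Y)$ is a compact Lebesgue null set. For $z\notin F(Y)$, the map $(F-z)/|F-z|$ has compact support in $W$ after a rotation, so it maps $S$ to $0$. Hence $F_\#S$ vanishes on the normalized solid angle form $\omega_z$ centered at $z$.

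Let $g\in C_c^\infty(\R^{m+1})$ be equal to $1$ on an open ball containing $F(Y)$. Then $F_\#S$ also vanishes on the smooth form $\beta\defl\int g(z)\omega_z\,dz$. Since $d\beta=g\,dx_0\wedge\dots\wedge dx_m$, the form $\beta-x_0\,dx_1\wedge\dots\wedge dx_m$ is exact on that ball. So $S(F_0,\dots,F_m)=0$. This contradiction proves the claim.

For an $L$-bump $\psi$ at $(y,r)$ we have
\begin{equation}
\label{eq:size}
|\langle u,\psi\rangle|\leq C(L/r)^m\int_{\B(y,Lr)}|u|\,d\|S\| \ .
\end{equation}
With $u=1$, this shows that the bumps of Lemma~\ref{lem:bumps}(1) have bounded degrees. We compose them with finitely many smooth self-maps of $(\Sph^m,*)$ and enlarge $L$. This gives $L$-bumps $\psi_{y,r}$ that all have the same degree $D\neq0$. Put $u_{y,r}\defl\langle u,\psi_{y,r}\rangle/(\theta D)$. Applying \eqref{eq:size} to $u-u(y)$ shows that $u_{y,r}\to u(y)$ at Lebesgue points as $r\to0$.

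If $d(y,y')\leq r$, then $\psi_{y,r}$, $\psi_{y,r/2}$ and $\psi_{y',r}$ are $2L$-bumps at $(y,r)$. By Lemma~\ref{lem:bumps}(2) and \eqref{eq:step},
\[
|u_{y,r}-u_{y,r/2}|+|u_{y,r}-u_{y',r}|\leq Cr^{1-m}\nu(\B(y,Cr)) \ .
\]
Summing over the scales $r_k$ at $y$ and at $y'$ completes the proof.
\end{proof}

The passage from such an inequality to curves is a standard argument, compare \cite{Ch,Ke}. From now on $d_N$ refers to curves in $\Omega$.

\begin{lem}
\label{lem:curves}
If $\|S\|(N)=0$, then $d_N(y,y')\leq Cd(y,y')$ for all $y,y'$ near $y_0$.
\end{lem}

\begin{proof}
Let $r\defl d(y,y')>0$. By Proposition~\ref{prop:poincare} and \eqref{eq:lipboundary}, there is a measure $\kappa\ll\|S\|$ of total mass at most $Cr$ such that $|u(y)-u(y')|\leq\int\lip u\,d\kappa$ for all Lipschitz $u$. Choose open sets $O_i\supset N$ with $\kappa(O_i)\leq2^{-i}r$. The function $\rho\defl1+\sum_i\chi_{O_i}$ is lower semicontinuous and infinite on $N$, and $\int\rho\,d\kappa\leq Cr$. Let $\rho_n\geq1$ be continuous functions increasing to $\rho$, and set
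\[
u_n(z)\defl\min\Bigl(1,\ \inf\sum_i\rho_n(z_i)\,d(z_i,z_{i+1})\Bigr) \ .
\]
The infimum is over finite sequences from $y$ to $z$ with steps of size at most $1/n$. Then $u_n$ is Lipschitz with $\lip u_n\leq\rho_n$, so $u_n(y')\leq Cr<1$.

Interpolate almost minimizing sequences from $y$ to $y'$ linearly in $\ell_\infty\supset Y$. Since $Y$ is compact, a subsequence converges to a curve $\gamma$ in $Y$ with $\int_\gamma\rho_n\leq Cr$ for all $n$. Thus $\int_\gamma\rho\leq Cr$. So $\gamma$ has length at most $Cr$, stays in $\Omega$, and avoids $N$ when parametrized by arc length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
(1) For a Sobolev function $u$, Proposition~\ref{prop:poincare} applies with $\nu=C\|S\|$. It gives $|u(y)-u(y')|\leq Cd(y,y')$ for Lebesgue points near any $y_0\in\Omega$. So $u$ has a locally Lipschitz representative on $\Omega$.

Conversely, let $u$ be bounded, locally Lipschitz and $\mu$-short. As $Y$ is compact, $u$ is Lipschitz near the support of any admissible test function. By locality, \eqref{eq:lipboundary} applies to $h\circ u$, and with \eqref{eq:shortbound} it shows that $u$ is Sobolev. Now (1) follows from Theorem~\ref{thm:general}.

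(2) Let $N$ be a null set, $y\in\Omega$, $R>0$ and $u\defl\min(d_N(y,\cdot),R)$. By Lemma~\ref{lem:curves}, $u$ is locally Lipschitz and $u(y)=0$. Choose a decomposition of $S$ into sheets whose images lie in $\Omega\setminus N$ and are so small that the lemma applies to each of them.

For $x,v\in\R^m$ with $v\neq0$, the map $t\mapsto\varphi_j(x+tv)$ is defined on a compact subset of $\R$. Filling its gaps with the curves of Lemma~\ref{lem:curves} gives a Lipschitz curve $\gamma$ that avoids $N$. By the definition of $u$, $|(u\circ\gamma)'|$ is at most the speed of $\gamma$ almost everywhere. By Fubini's theorem, $|d(u\circ\varphi_j)(v)|\leq\md\varphi_j(v)$ almost everywhere on $K_j$. Using countably many $v$ we get $\|du\|\leq1$. So $u$ is $\mu$-short, and by (1) it is $1$-Lipschitz. Letting $R\to\infty$ gives $d_N=d$.

(3) Let $u$ be bounded, locally Lipschitz and $\mu$-short. As the tangent norms are $\mu$-maximal, $\|du\|\leq1$ almost everywhere. Almost every $y\in\varphi_j(K_j)$ is an $\cH^m$-density point of this set. At such a point, Ahlfors regularity gives $\dist(z,\varphi_j(K_j))=o(d(z,y))$ as $z\to y$. Hence $\lip u\leq1$ outside a $\|S\|$-null set $N$. Integrating along curves that avoid $N$ gives $|u(y)-u(y')|\leq d_N(y,y')=d(y,y')$, and (1) applies.
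\end{proof}

\subsection{Stability}
We now prove the estimate in Theorem~\ref{thm:stability}. Constants depend only on the data listed there, and $dy$ denotes the volume of $M$. We assume that $X=\spt(T)$. We also assume that $\epsilon<\Vol(M)$, since otherwise $d_\cF(T,\curr M)\leq\bM(T)+\Vol(M)\leq C\epsilon$.

Choose a decomposition $(\tau_j,K_j)$ of $T$ such that each $f\circ\tau_j$ is bi-Lipschitz or degenerate. Let $n(y)$ be the number of indices $j$ with $y\in f(\tau_j(K_j))$. Then $n\geq1$ almost everywhere and $\int n\,dy\leq\bM^\mu(T)$. Let $A$ be the set $\{n=1\}$ with the images of the degenerate pieces removed. It satisfies $\Vol(M\setminus A)\leq\epsilon$.

The maps $\tau_j\circ(f\circ\tau_j)^{-1}$ combine to a Borel section $\sigma:A\to X$ of $f$, which is bi-Lipschitz on each of countably many pieces. Its metric derivative $s_y$ is a norm on $T_yM$ with $s_y\geq|\cdot|$. Since $f_\#T=\curr M$, the sheets over $A$ are positively oriented. So $T=T'+T''$, where $T'=\sigma_\#(\curr M\res A)$ and $T''$ is the sum of the remaining parts of the sheets. The masses of $T'$ and $T''$ add up, and therefore
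\begin{equation}
\label{eq:excess}
\int_A(\bJ^\mu(s_y)-1)\,dy+\bM^\mu(T'')=\bM^\mu(T)-\Vol(A)\leq2\epsilon \ .
\end{equation}

\begin{prop}
\label{prop:section}
There is a Borel function $h:M\to[0,\infty]$ with $\int h\,dy\leq C\epsilon^{2/(m+1)}$ such that
\[
d(\sigma(y),\sigma(y'))\leq d(y,y')+h(y)+h(y')\qquad\text{for all }y,y'\in A \ .
\]
\end{prop}

\begin{proof}
Let $(g_i)$ be a sequence of bounded $1$-Lipschitz functions on $X$ with $d(x,x')=\sup_i|g_i(x)-g_i(x')|$. Write $f_\#(T\res g_i)=\curr M\res u_i$, where $u_i:M\to\R$ is Borel and integrable, and $u_i=g_i\circ\sigma$ on $A$. For a smooth $(m-1)$-form $\beta$, \eqref{eq:product} gives
\[
\int_Mu_i\,d\beta=-\int_Ad(g_i\circ\sigma)\wedge\beta-T''(dg_i\wedge f^*\beta) \ .
\]
Thus $u_i$ has bounded variation, and
\begin{equation}
\label{eq:derivative}
Du_i=\chi_A\,d(g_i\circ\sigma)\,dy+\vartheta_i \ ,\qquad|\vartheta_i|\leq Cf_\#\|T''\| \ .
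\end{equation}
Moreover $|d(g_i\circ\sigma)(v)|\leq s_y(v)$ for almost all $y\in A$ and all $v\in T_yM$.

Let $\Phi_t$ be the geodesic flow on the unit tangent bundle. It preserves the Liouville measure $\lambda=dv\,dy$. Put $U_i(y,v)\defl u_i(y)$. The distributional derivative of $U_i$ along the flow is the measure $\dot U_i=\langle v,Du_i\rangle\,dv$; this is clear for smooth functions and passes to $L^1$ limits. By \eqref{eq:derivative} we have $|\dot U_i|\leq\lambda+E$, where
\[
E\defl\chi_A(y)(s_y(v)-1)\,\lambda+C\,dv\otimes f_\#\|T''\| \ .
\]
The measure $E$ does not depend on $i$. By Euclidean stability and \eqref{eq:excess}, its total mass is at most $C\epsilon$. For $t>0$ we obtain the inequality of measures
\[
|U_i\circ\Phi_t-U_i|\,\lambda=\biggl|\int_0^t(\Phi_{-\tau})_\#\dot U_i\,d\tau\biggr|\leq t\lambda+\int_0^t(\Phi_{-\tau})_\#E\,d\tau \ .
\]
Passing to densities with respect to $\lambda$ and taking the supremum over $i$ gives
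\[
\int\sup_i\bigl(|U_i\circ\Phi_t-U_i|-t\bigr)_+\,d\lambda\leq Ct\epsilon \ .
\]
Define
\[
D(y,z)\defl\sup_i\bigl(|u_i(y)-u_i(z)|-d(y,z)\bigr)_+ \ ,\qquad H(y)\defl\int_M\frac{D(y,z)}{d(y,z)^m}\,dz \ .
\]
Up to the cut locus, the volume element in polar coordinates is at most $Ct^{m-1}\,dt\,dv$. Hence
\begin{equation}
\label{eq:H}
\int_MH\,dy\leq C\int_0^{\diam M}t^{-1}\cdot t\epsilon\,dt\leq C\epsilon \ .
\end{equation}

Let $0<\alpha\leq1/6$, and let $\gamma:[0,\ell]\to M$ be a minimizing unit speed geodesic from $y$ to $y'\neq y$. Suppose $t\in[\ell/3,2\ell/3]$ and $z=\exp_{\gamma(t)}(w)$ with $|w|<\alpha\ell$. By Toponogov's hinge comparison,
\[
d(y,z)\leq t+\langle w,\gamma'(t)\rangle+C\frac{|w|^2}\ell \ ,\qquad d(y',z)\leq\ell-t-\langle w,\gamma'(t)\rangle+C\frac{|w|^2}\ell \ .
\]
So on the union $Z$ of the balls $\oB(\gamma(t),\alpha\ell)$ with $t\in[\ell/3,2\ell/3]$, we have $d(y,z)+d(z,y')\leq\ell+C\alpha^2$. It follows that
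\[
|u_i(y)-u_i(y')|\leq\ell+C\alpha^2+D(y,z)+D(y',z)\qquad\text{for }z\in Z \ .
\]
The set $Z$ contains at least $1/(6\alpha)$ disjoint balls of radius $\alpha\ell$, so $\Vol(Z)\geq c\alpha^{m-1}\ell^m$ by the Bishop-Gromov inequality. Also $d(y,z)\leq\ell$ and $d(y',z)\leq\ell$ on $Z$. Averaging over $Z$ gives
\[
|u_i(y)-u_i(y')|\leq d(y,y')+h(y)+h(y') \ ,\qquad h\defl C\alpha^2+C\alpha^{1-m}H \ .
\]
Take the supremum over $i$, choose $\alpha=\frac16\epsilon^{1/(m+1)}$ and use \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:stability}]
Regard $X$ as a subset of $\ell_\infty$, and define $V:M\to\ell_\infty$ by its coordinates
\[
V_k(z)\defl\inf_{y\in A}\bigl(\sigma_k(y)+h(y)+d(y,z)\bigr) \ .
\]
By Proposition~\ref{prop:section}, $|V_k-\sigma_k|\leq h$ on $A$. As $h$ is finite somewhere on $A$, the map $V$ is well defined and $1$-Lipschitz. So
\[
\iota(x)\defl(x,f(x))\qquad\text{and}\qquad\iota'(y)\defl(V(y),y)
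\]
are isometric embeddings of $X$ and $M$ into $\ell_\infty\times M$. The function $\rho(x)\defl\|x-V(f(x))\|_\infty$ is $2$-Lipschitz and satisfies $\rho\circ\sigma\leq h$. By \eqref{eq:excess},
\[
\delta\defl\int\min(\rho,1)\,d\|T\|\leq C\biggl(\int_Ah\,dy+2\epsilon\biggr)\leq C\epsilon^{\frac2{m+1}} \ .
\]
We have $\|T\|(\{\rho\geq1/2\})\leq2\delta$. By the slicing theorem \cite[Theorem~5.6]{AK}, there is $a\in(1/2,1)$ such that $T_0\defl T\res\{\rho\leq a\}$ is an integral current with $\bM(\partial T_0)\leq8\delta$. It has bounded support, and $\bM(T-T_0)\leq2\delta$.

On $[0,1]\times\{\rho\leq1\}$ consider the homotopy
\[
\Psi(t,x)\defl\bigl((1-t)x+tV(f(x)),\,f(x)\bigr)
\]
from $\iota$ to $\iota'\circ f$. It is $1$-Lipschitz in $x$ and has speed $\rho(x)$ in $t$. For an integral $k$-current $R$, the product construction of \cite[Section~10]{AK} and \cite[Section~2.3]{W} therefore gives an integral current $\Pi R\defl\Psi_\#(\curr{0,1}\times R)$ of mass at most $(k+1)\int\rho\,d\|R\|$. By the homotopy formula and $f_\#T=\curr M$,
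\[
\iota'_\#\curr M-\iota_\#T=\partial\Pi T_0+\Pi\partial T_0+(\iota'\circ f)_\#(T-T_0)-\iota_\#(T-T_0) \ .
\]
Hence $d_\cF(T,\curr M)\leq(m+1)\delta+8m\delta+4\delta$.
\end{proof}

\section{Counterexamples and comments}
\label{sec:examples}

The following proposition completes the proof of Theorem~\ref{thm:stability}. Note that all Finsler volumes agree on Riemannian manifolds.

\begin{prop}
Let $(M,g)$ be as in Theorem~\ref{thm:stability}. For small $r>0$ there are smooth metrics $g_r\geq g$ such that $M_r\defl(M,g_r)$ satisfies
\[
\Vol(M_r)\leq\Vol(M)+Cr^{m+1}\qquad\text{and}\qquad d_\cF(\curr{M_r},\curr M)\geq cr^2 \ .
\]
\end{prop}

\begin{proof}
Fix a small absolute constant $\eta>0$. Scaling $M$ by a large factor only affects the constants in the statement. So we may assume that the Fermi coordinates $\Phi:[-10,10]\times\B^{m-1}(0,10)\to M$ along any geodesic are embeddings with
\begin{equation}
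\label{eq:fermi}
\bigl|d(\Phi(t,v),\Phi(t',v'))-|(t,v)-(t',v')|\bigr|\leq\eta(|v|^2+|v'|^2) \ .
\end{equation}
Indeed, in these coordinates the metric tensor is Euclidean up to $O(|v|^2)$ and the Christoffel symbols are $O(|v|)$, with constants that tend to $0$ under the scaling. By the geodesic equation, the normal coordinate along the minimizing geodesic between the two points is then at most $2\max(|v|,|v'|)$. This gives \eqref{eq:fermi}.

Fix $p\in M$ and let $g_r\defl w^2g$. Here $w$ is smooth with $1\leq w\leq1+r$, equals $1+r$ on $\B(p,r)$, and equals $1$ outside $\B(p,2r)$. The volume bound is clear. All balls below refer to $g$.

For four points with mutual distances $d_{ij}$ put
\[
\Delta\defl d_{13}^2+d_{24}^2-d_{12}^2-d_{23}^2-d_{34}^2-d_{41}^2 \ .
\]
In Euclidean space $\Delta\leq0$, with equality for parallelograms.

Let $Q$ be a small fixed ball around a point at distance $1$ from $p$. For $x\in Q$ let $t\defl d(p,x)$. Choose Fermi coordinates $\Phi$, depending smoothly on $x$, with $\Phi(0,0)=p$ and $\Phi(t,0)=x$. With a fixed unit vector $e\in\R^{m-1}$, set
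\[
x_1\defl\Phi(t,0) \ ,\quad x_2\defl\Phi(-t,10re) \ ,\quad x_3\defl\Phi(-3t,0) \ ,\quad x_4\defl\Phi(-t,-10re) \ .
\]
In coordinates this is a parallelogram, so $|\Delta|\leq C\eta r^2$ in $M$. Until \eqref{eq:displacement} all constants are absolute.

In coordinates, the four sides and the diagonal $x_2x_4$ stay at distance at least $r$ from $\B(p,2r)$. A detour through this ball thus costs at least $cr^2$. By \eqref{eq:fermi}, the corresponding minimizing geodesics of $M$ miss $\B(p,2r)$. So these five distances are the same in $M$ and $M_r$.

Now consider a curve from $x_1$ to $x_3$ of length at most $5$. If it meets $\B(p,r/2)$, then its $g_r$-length is at least $4t+r^2$. Otherwise it passes through a point $\Phi(0,v)$ with $|v|\geq r/2$, and by \eqref{eq:fermi} its length is at least $4t+cr^2$. As $\eta$ is small, we conclude that $\Delta\geq cr^2$ in $M_r$.

Embed $M_r$ and $M$ isometrically into a complete space $Z$, and let $h\defl\min(1,\dist(\cdot,M))$. Regarding the $x_i$ as points of $M_r$, we claim that
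\begin{equation}
\label{eq:displacement}
b\defl h(x_1)+h(x_2)+h(x_3)+h(x_4)\geq cr^2 \ .
\end{equation}
We may assume that $b\leq r^2$. Let $x_i'\in M$ be nearest to $x_i$. The mutual distances of the $x_i'$ differ by at most $b$ from those of the $x_i$ in $M_r$. So
\[
d(x_1',x_i')+d(x_i',x_3')-d(x_1',x_3')\leq Cr^2\qquad\text{for }i=2,4 \ .
\]
Apply \eqref{eq:fermi} along the minimizing geodesic from $x_1'$ to $x_3'$. It shows first that the normal coordinates of $x_2'$ and $x_4'$ are at most $Cr$, and then that $\Delta\leq C\eta r^2$ for the points $x_i'$. The two values of $\Delta$ differ by at most $Cb$, which proves \eqref{eq:displacement}.

For small $r$, the maps $x\mapsto x_i$ are uniformly bi-Lipschitz embeddings of $Q$ into $B\defl\B(p,4)\subset M_r$. Integrating \eqref{eq:displacement} over $Q$ gives $\int_Bh\geq cr^2$. Let $\chi\defl(1-\dist(\cdot,B))_+$ on $Z$. Extend positively oriented $g$-normal coordinates on $\B(p,6)\subset M_r$ to a $C$-Lipschitz map $\pi:Z\to\R^m$. Then
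\[
\curr{M_r}(\chi h,\pi)\geq cr^2\qquad\text{and}\qquad\curr M(\chi h,\pi)=0 \ .
\]
The function $\chi h$ is bounded by $1$ and is $2$-Lipschitz. So $\curr{M_r}-\curr M=R+\partial R'$ implies $\bM(R)+\bM(R')\geq cr^2$.
\end{proof}

For closed, orientable, linearly locally contractible manifolds of finite volume, the lower bound in Ahlfors regularity is automatic \cite[Corollary~1.2]{BMW}. In that case Theorem~\ref{thm:manifold} has two geometric hypotheses: linear local contractibility and the upper bound $\cH^m(\B(y,r))\leq Cr^m$. Neither suffices alone.

\begin{ex}
Let $m\geq2$ and let $Z\defl\Sph^{m-1}\times[0,10]$ be the Riemannian cylinder. Collapse each boundary component to a point, and let $q:Z\to Y$ be the quotient map onto the resulting length space. Then $Y$ is a topological sphere, smooth away from its two tips, and $S\defl q_\#\curr Z$ is a cycle of multiplicity one. A ball of small radius $r$ is either a contractible Riemannian ball or lies in the contractible ball of radius $2r$ around a tip. So $Y$ is linearly locally contractible. Its geodesics consist of Riemannian segments, which can be perturbed to avoid any null set, so $Y$ is an essential length space.

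Let $u:Z\to[-1,1]$ be the first coordinate of the spherical factor, and put $T\defl(u,q)_\#\curr Z\in\bI_m(\R\times Y)$. Its boundary consists of two $(m-1)$-cycles contained in segments, so $\partial T=0$. Since $u$ is $1$-Lipschitz, $\bM^\mu(T)=\bM^\mu(S)$. But the projection to $Y$ collapses a segment of $\spt(T)$ over each tip. Thus $(S,Y)$ is not $\mu$-rigid for any $\mu$.
\end{ex}

\begin{ex}
Let $m\geq3$. Let $\Sigma\subset\R\times\R^{m-1}$ be a topological sphere of revolution with its length metric. We take it smooth except for one cusp $o$, near which it is given by $\{(s,z):s\geq0,\ |z|=s^2\}$. In the Riemannian product $X\defl\Sph^1\times\Sigma$ let $I$ be a closed arc in $\Sph^1\times\{o\}$. The length space $Y\defl X/I$ is homeomorphic to $X$.

Balls of radius $r$ in $X$ have volume at most $Cr^m$. For $r\leq1$, the $r$-neighbourhood of $I$ has volume at most $Cr^{2m-3}\leq Cr^m$. So $Y$ satisfies the upper volume bound. It is an essential length space, because curves along $\Sph^1\times\{o\}$ can be moved into the smooth part at arbitrarily small cost. The quotient map $X\to Y$ is $1$-Lipschitz and volume preserving, but not injective.
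\end{ex}

Maximality of the tangent norms cannot be dropped from Theorem~\ref{thm:manifold}(3) either. A convex body in a normed space $(\R^m,s)$ is $\mu$-rigid if and only if $s$ is $\mu$-maximal, since a larger norm with the same Jacobian gives a competitor. In particular, every convex body in every $m$-dimensional normed space is rigid for the Busemann-Hausdorff volume.

Finally, Theorem~\ref{thm:stability} is restricted to closed, smooth targets. We make no claim about the rate for manifolds with boundary or for the singular spaces of Theorem~\ref{thm:manifold}.

\end{document}
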